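\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\ZZ{\mathbb Z}
\newcommand\CP{\mathbb{CP}}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\tL{\widetilde\Lambda}
\newcommand\ch{\operatorname{ch}}
\newcommand\ind{\operatorname{ind}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The spectrum of a Zoll manifold]
{Cluster multiplicities of a Zoll manifold of complex projective type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed Riemannian manifold, homotopy equivalent to $\CP^m$, all of whose geodesics are closed with the same least period. We prove that, for $k$ large, the $k$-th cluster of eigenvalues of its Laplacian has the multiplicity of the $k$-th eigenvalue of the Fubini--Study metric. Thus Weinstein's comparison of the two spectra holds without a contact transformation between the geodesic flows. The main step is that the manifold of geodesics of $X$ has the Chern classes of the flag manifold. We deduce this from $3$-adic congruences in the equivariant Morse theory of the free loop space.
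\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Let $X$ be a closed Riemannian manifold homotopy equivalent to $\CP^m$, $m\geq 2$. We assume that $X$ is a Zoll manifold: all its geodesics are closed, with least period $2\pi$. They need not be simple. This is the complex case of the Bott--Samelson theorem, by which a Zoll manifold has the cohomology ring of a rank one symmetric space (see \cite{Be}). The model is $\CP^m$ with the Fubini--Study metric of the same period.

We begin with the origin of the problem. Weinstein \cite{W2} introduced the index of a contact transformation $\phi:S^*X\to S^*Y$ in order to compare spectra. If $\phi$ conjugates the geodesic flows and $S^*X$ is simply connected, then $\lambda_j(X)-\lambda_{j-\ind\phi}(Y)$ is bounded, where $\lambda_j$ is the $j$-th eigenvalue of the Laplacian. The index was computed by Epstein--Melrose \cite{EM} and Leichtnam--Nest--Tsygan \cite{LNT}; see also \cite{E}. The basic pairs to which Weinstein's theorem applies consist of a Zoll surface and the round sphere. For a general Zoll manifold of higher dimension, however, no such $\phi$ to the model is known to exist. One may ask whether the conclusion holds all the same.

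This is a question about characteristic classes. The eigenvalues of $X$ form clusters around the numbers $(k+\frac m2)^2$ (\cite{DG}, \cite{W3}). For $k$ large, the number $d_k$ of eigenvalues in the $k$-th cluster is a polynomial in $k$ (\cite{CdV}). By \cite{BG} it is a Riemann--Roch number
$$
d_k=\int_Q e^{(k+\frac m2)[\sigma]/2\pi}\,\hat A(Q)
$$
of the symplectic manifold $(Q,\sigma)$ of oriented geodesics. The leading coefficient is essentially the volume of $X$. The volume, and the cohomology ring of $Q$, were studied in \cite{W1}, \cite{Y}, \cite{R}, \cite{A}. The other coefficients involve the Pontryagin classes of $Q$, which the tangent bundle of $X$ determines only modulo $[\sigma]$. As far as we know, these coefficients had not been computed. The standard metric is recognized in \cite{LS} under the additional hypothesis that the Grauert tube is entire. For the related problem of recognizing a symplectic $\CP^n$, \cite{Z} obtains the homotopy type and $c_1$, and leaves the higher classes open.

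In this paper we compute all the Chern classes of $Q$, and hence the polynomial $d_k$.

\medskip

Some notation is needed. Cohomology has integer coefficients unless others are shown, and $x$ is a generator of $H^2(X)$. We put $V=S^*X$ and $\TT=\RR/2\pi\ZZ$, so that $Q=V/\TT$. We denote by $F\subset\CP^m\times\CP^m$ a smooth hypersurface of bidegree $(1,1)$. This flag manifold is the manifold of geodesics of the model. Finally,
$$
h(a,b)=a^m+a^{m-1}b+\dots+b^m .
$$

The idea of the proof is to compute one Euler class in two ways. The $K$-fold geodesics form a critical manifold of the energy on the free loop space. If $3$ divides $K$, then $\ZZ/3$ acts on its negative bundle, and the moving part has an equivariant Euler class. Floquet theory expresses this class by the Chern classes of $Q$. On the other hand, the Thom class of the negative bundle is the coboundary of an explicit class on the constant loops, and this gives a formula which does not involve the metric. The two expressions agree in a ring which is finite in high degrees. Letting $K$ run through the powers of $3$ turns these congruences into equalities.

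Several ingredients are borrowed. The decomposition of the negative bundles is Bott's \cite{Bo}. Equivariant Morse theory of the loop space was applied to manifolds with closed geodesics in \cite{RW}, and to $\CP^m$ in \cite{BO}. The use of the universal covering of the loop space, with its algebra of difference operators, comes from Givental \cite{G}. The products in Section 5 are values of the $p$-adic Gamma function, and the idea that a Frobenius map sees Chern classes through this function is that of \cite{BPS}. No result of the last four papers is needed beyond the standard Morse theory recalled in \cite{RW}.

\medskip

Here is the plan of the paper.

\medskip\noindent{\bf 1.}
In Section 2 we express the negative bundles of all iterated geodesics by the tangent bundle of $Q$.

\medskip\noindent{\bf 2.}
In Section 3 we set up the equivariant cohomology of the covering of the loop space. In Section 4 we find the classes which represent the Thom classes.

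\medskip\noindent{\bf 3.}
In Section 5 we derive the congruences, and in Section 6 we solve them. The outcome is the following (Theorem \ref{chern}).

\smallskip
{\em There is a ring isomorphism $H^*(Q)\cong H^*(F)$ which takes $[\sigma]/2\pi$ to $c_1(\cO(1,1))$ and the Chern classes of $(Q,\sigma)$ to those of $F$.}

\medskip\noindent{\bf 4.}
In the last section we obtain the main result (Theorem \ref{main}).

{\em
\begin{enumerate}
\item For all large $k$,
$$
d_k=\frac{2k+m}{m}\binom{k+m-1}{k}^2 .
$$
\item There is an integer $\nu$ such that $\lambda_j(X)-\lambda_{j-\nu}(\CP^m)$ is bounded.
\end{enumerate}}

\begin{remark}
The integer $\nu$ takes the place of $\ind\phi$ in Weinstein's theorem. We do not compute it, and we do not construct a contact transformation.
\end{remark}

\begin{remark}
We do not settle the question for the other types of Zoll manifolds, in particular for spheres. The proof uses that $\pi_2(X)=\ZZ$ and that the prime geodesics have index one. No Zoll metric of complex projective type is known other than the standard one; our results say that none can be detected by its cluster multiplicities or by the Chern numbers of $Q$.
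\end{remark}

\section{The manifold of geodesics and the negative bundles}

\subsection{Cohomology of $Q$}

The manifolds $V$ and $Q$ are simply connected, and $\dim Q=4m-2$. We view a point of $Q$ as an oriented circle $c$ of length $2\pi$, immersed in $X$ as a geodesic. The functions $f$ on $c$ with $f'=if$ form a line $\cL_c$. We set
$$
\omega=-c_1(\cL)\in H^2(Q).
$$
Up to sign, $\omega$ is the Euler class of $V\to Q$, so $\omega=\pm[\sigma]/2\pi$. Let $\varrho:Q\to Q$ be the reversal of geodesics. Then $\varrho^*\omega=-\omega$. Since $\omega^{2m-1}\neq0$, the map $\varrho$ reverses the orientation.

We say that a class in $H^2(Q)$ is a {\em lift of $x$} if it has the same pull-back to $V$ as $x$.

\begin{lemma}\label{gysin}
The group $H^*(Q)$ is free of rank $m(m+1)$ and is concentrated in even degrees. It is generated as a ring by $\omega$ and any lift $a$ of $x$. These two classes satisfy no relation of degree less than $m$ and, up to a scalar, exactly one of degree $m$.
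\end{lemma}

\begin{proof}
The Euler characteristic of $X$ is not zero. So the Gysin sequence of $V\to X$ shows that $H^i(V)=H^i(X)$ for $i\leq 2m-1$, and that the even part of $H^*(V)$ is generated by $x$. In the Gysin sequence of $V\to Q$, induction on the degree now shows that $H^i(Q)=0$ for odd $i\leq 2m-1$. It also shows that the monomials $a^r\omega^{i-r}$ form a basis of $H^{2i}(Q)$ for $i<m$. Poincar\'e duality gives the remaining groups; in particular $H^{2m}(Q)$ has rank $m$. Lastly, $H^*(Q)/(\omega)$ embeds in the even part of $H^*(V)$, so $a$ and $\omega$ generate.
\end{proof}

\subsection{The Floquet bundle}

Let $\Lambda$ be the space of $H^1$ loops $\TT\to X$, on which $\TT$ acts by translation. The critical manifolds of the energy $\frac1{2\pi}\int|\dot c|^2$ are the constant loops $X$ and, for $j\geq1$, the manifold $V_j\cong V$ of $j$-fold geodesics, at the level $j^2$. They are nondegenerate in the sense of Bott. We denote by $N_j$ the negative bundle of $V_j$.

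Let $\chi$ be the representation of $\TT$ by translation on the line $\CC e^{it}$, and put $u=-c_1(\chi)\in H^2_\TT(\mathrm{pt})$. The pull-back of $\cL$ to $V_j$ is equivariantly isomorphic to $\chi^j$. Hence the Borel construction of $V_j$ is a circle bundle over $Q\times B\TT$ with Euler class $\pm(\omega-ju)$, and
\begin{equation}\label{Vj}
H^*_\TT(V_j)=H^*(Q)[u]/(\omega-ju).
\end{equation}

\begin{proposition}\label{floquet}
There is a complex vector bundle $W$ of rank $2m$ on $Q$ with the following properties.
\begin{enumerate}
\item $W\cong T\oplus\CC$, where $T$ is $TQ$ with a complex structure compatible with $\sigma$ or with $-\sigma$.
\item $W\otimes\cL\cong\overline W$ and $\varrho^*W\cong\overline W$.
\item As equivariant bundles on $V_j$,
$$
N_j\otimes\CC\cong\CC\oplus\bigoplus_{l=1}^{j-1}W\otimes\chi^l .
$$
\end{enumerate}
In particular $V_j$ has index $1+2m(j-1)$.
\end{proposition}

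\begin{proof}
For $c\in Q$ and $\theta\in\RR$ consider the self-adjoint operator
$$
J_\theta=-(\nabla+i\theta)^2-R(\,\cdot\,,\dot c)\dot c
$$
on complex normal vector fields along the circle $c$. Let $W_\theta$ be the sum of its negative eigenspaces.

The geodesic flow is periodic, so every normal Jacobi field is $2\pi$-periodic. Hence $J_\theta$ is invertible for $\theta\notin\ZZ$, and the kernel of $J_0$ is $T_cQ\otimes\CC$. The $W_\theta$ with $0<\theta<1$ therefore form a vector bundle over $Q\times(0,1)$, and they are all isomorphic to one bundle $W$.

Complex conjugation and reversal both exchange $J_\theta$ and $J_{-\theta}$. Multiplication by $f\in\cL_c$ intertwines $J_\theta$ with $J_{\theta-1}$. Thus $\varrho^*W_\theta\cong\overline W_\theta$ and $W_\theta\otimes\cL\cong W_{\theta-1}\cong\overline W_{1-\theta}$, which is (2).

The derivative of $J_\theta$ at $\theta=0$ induces on $\ker J_0$ the Hermitian form
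$$
-i\int_c\big(\langle\nabla Z,Z\rangle-\langle Z,\nabla Z\rangle\big).
$$
The integrand is the Wronskian, so this form is a nonzero real multiple of $i\sigma(Z,\overline Z)$. It is nondegenerate, and a maximal negative subbundle is isomorphic to a bundle $T$ as in (1). By first order perturbation theory, $W_\theta\cong W_0\oplus T$ for small $\theta>0$.

Tangential fields do not contribute to the negative bundles. A normal field along the loop $t\mapsto c(jt)$ is uniquely a sum of fields $e^{ilt}Z_l(jt)$, $0\leq l<j$, with $Z_l$ a field along $c$. The Jacobi operator acts on $Z_l$ as $j^2J_{l/j}$. This gives
$$
N_j\otimes\CC\cong W_0\oplus\bigoplus_{l=1}^{j-1}W\otimes\chi^l .
$$

It remains to see that $W_0$ is a trivial line bundle. The space $\Lambda$ is connected and $\pi_1(\Lambda)=\pi_2(X)=\ZZ$. If $W_0$ had rank at least $2$, all the $V_j$ would have index at least $2$, and $\Lambda$ would be simply connected. If $W_0$ were zero, $V_1$ would have index $0$ and the other $V_j$ index at least $2m-1\geq 3$, and $\Lambda$ would be disconnected. So $W_0$ is the complexification of a real line bundle on the simply connected manifold $Q$.
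\end{proof}

\section{Equivariant cohomology of the covering of the loop space}

\subsection{The covering}

Fix a Hermitian line bundle on $X$ with first Chern class $x$, and a unitary connection on it. Along a loop $c$, the operator $i\nabla_t$ on sections of this bundle has simple eigenvalues, which form a coset of $\ZZ$ in $\RR$. Let $\tL$ be the space of pairs $(c,\tau)$ with $\tau$ an eigenvalue. The holonomy identifies $\pi_1(\Lambda)$ with $\ZZ$, so $\tL$ is the universal covering of $\Lambda$.

The group $\TT$ acts on $\tL$, and the eigenlines form an equivariant line bundle. We put
$$
A=H^*_\TT(\tL),
$$
and denote by $y\in A^2$ the first Chern class of this bundle. Let $z$ be the pull-back by the deck transformation $\tau\mapsto\tau+1$. The constant loops lift to copies $X_l=\{\tau=l\}$ of $X$, $l\in\ZZ$. Multiplication by $e^{-it}$ raises $\tau$ by one, so
$$
zy=y+u,\qquad y|_{X_l}=x+lu .
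$$

Evaluation at $t=0$ is a fibration $\tL\to X$. Its fibre $\Phi$ is the universal covering of $\Omega X$, and is homotopy equivalent to $\Omega S^{2m+1}$. So $H^*(\Phi)$ is a divided power algebra on a class of degree $2m$. The action of $z$ on it is trivial, because $\Omega X$ is an $H$-space.

All the cohomology in sight is even, so the spectral sequences of $\tL\to X$ and of the Borel construction degenerate. It follows that $A$ is a free $\ZZ[u]$-module, that $A/uA=H^*(\tL)$, and that $z$ is unipotent in each degree. Since $y$ reduces to $x$ modulo $u$, and $x^{m+1}=0$, we can define
$$
v_l=\frac{(y-lu)^{m+1}}{u}\in A^{2m},\qquad l\in\ZZ .
$$
These classes satisfy
\begin{equation}\label{vl}
zv_l=v_{l-1},\qquad v_l|_{X_l}=0,\qquad v_0-v_j=j\,h(y,y-ju).
\end{equation}

\begin{lemma}\label{generator}
The class $w_j=v_1\cdots v_j/j!\in A^{2mj}\otimes\QQ$ restricts to a generator of $H^{2mj}(\Phi)$.
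\end{lemma}

\begin{proof}
All the $v_l$ have the same restriction to $\Phi$, so it suffices to show that $v_0$ restricts to a generator. The group $A^{2m}$ has a basis consisting of the $y^iu^{m-i}$, $0\leq i\leq m$, and a class $v$ which restricts to a generator. Write $v_0=cv+P(y,u)$.

Suppose that a prime $p$ divides $c$. Restriction to $X_0$ shows that $p$ divides $P$, and hence $v_0$. But $v_0|_{X_1}$ contains $u^m$ with coefficient $1$. So $c=\pm1$.
\end{proof}

\subsection{Obstructions}

We use several local systems on $\Lambda$. Let $\F$ consist of all integer valued functions on the fibres of $\tL\to\Lambda$, so that $H^*_\TT(\Lambda;\F)=A$. Let $\F_-$ and $\F_+$ consist of the functions which vanish for $\tau\gg0$ and for $\tau\ll0$ respectively. Let $\G=\F/\F_+$ be the system of germs at $\tau=-\infty$.

We identify a function $\varphi$ on $\ZZ$ with the series $\sum\varphi(l)z^{-l}$. Then $\F_-$ is free of rank one over the ring $\ZZ((z))$ of Laurent series.

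The operator $z-1$ is invertible on $\F_\pm$, and $z$ acts trivially on $H^*(\Phi)$. By the spectral sequence of $\Phi\to\Omega X\to S^1$ we get $H^*(\Omega X;\F_\pm)=0$. Consequently
\begin{equation}\label{acyclic}
H^*_\TT(\Lambda;\F_\pm)=0,\qquad H^*_\TT(\Lambda;\G)=A .
\end{equation}

Let $\Lambda_j$ be a sublevel set of the energy, at any level strictly between $j^2$ and $(j+1)^2$. We use Morse--Bott theory in the following form (see \cite{K}, \cite{RW}). The set $\Lambda_0$ retracts equivariantly onto $X$, and $\Lambda_j$ is obtained from $\Lambda_{j-1}$, up to equivariant homotopy, by attaching the disc bundle of $N_j$.

Let $M$ be one of the local systems above; all of them are torsion free. The manifold $V_j$ is simply connected and its index is odd. By \eqref{Vj} and the Thom isomorphism, $H^*_\TT(\Lambda_j,\Lambda_{j-1};M)$ is concentrated in odd degrees. So, if $A_j(M)$ denotes the even part of $H^*_\TT(\Lambda_j;M)$, we have exact sequences
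\begin{equation}\label{obstruction}
0\to A_j(M)\to A_{j-1}(M)\xrightarrow{\ o_j\ }H^*_\TT(V_j;M).
\end{equation}
The obstruction map $o_j$ lowers the degree by $2m(j-1)$. It commutes with $z$ and with multiplication by elements of $A$. For $M=\F_-$ it is $\ZZ((z))$-linear.

Thus all the $A_j(M)$ are subgroups of $A_0(M)=H^*(X)[u]\otimes M$. An element of $A_0(\F)$ is a sequence of classes, one on each $X_l$. In the same way, a value of $o_j$ on $A_{j-1}(\F)$ is a sequence of classes, one on each component of the preimage $\widetilde V_j\subset\tL$ of $V_j$.

The pair $(\Lambda,\Lambda_{j+1})$ is $2m(j+1)$-connected. Hence $\Lambda$ and $\Lambda_{j+1}$ have the same equivariant cohomology in the degrees $2mj$ and $2mj+1$, and we get an exact sequence
\begin{equation}\label{lowest}
0\to H^{2mj}_\TT(\Lambda;M)\to A_j^{2mj}(M)\xrightarrow{o_{j+1}}H^0_\TT(V_{j+1};M)\to H^{2mj+1}_\TT(\Lambda;M).
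\end{equation}

\section{Representatives of the Thom classes}

\begin{definition}
Let $\epsilon\in A_0(\F_-)$ be equal to $1$ on $X_l$ for $l\leq0$, and to $0$ for $l>0$. For $j\geq0$ we put
$$
g_j=w_j\,\epsilon=\epsilon\prod_{l=1}^{j}\frac{(y-lu)^{m+1}}{lu}\in A_0^{2mj}(\F_-)\otimes\QQ .
$$
\end{definition}

\begin{theorem}\label{thom}
\begin{enumerate}
\item For each $j\geq0$, the class $g_j$ belongs to $A_j(\F_-)$. The obstruction $o_{j+1}(g_j)$ equals $\pm1$ on one component $C_{j+1}$ of $\widetilde V_{j+1}$, and $0$ on the others.
\item There is a lift $a\in H^2(Q)$ of $x$ such that $y|_{C_j}=a$ for all $j\geq1$.
\item With $b=a-\omega$, one has $H^*(Q)=\ZZ[a,b]/(a^{m+1},h(a,b))$.
\end{enumerate}
\end{theorem}

The proof needs the following fact about a hypergeometric series.

\begin{lemma}\label{ode}
Put $u=1$ in $g_j$, and regard the result as a series $G(z)$ with coefficients in $\CC[x]/(x^{m+1})$. Then $G$ is a rational function without zeros in $\CC\setminus\{0,1\}$.
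\end{lemma}

\begin{proof}
We have $G=\sum_{i\geq0}G_iz^i$ with $G_i=\frac1{j!}\prod_{l=1}^j(x-i-l)^{m+1}$. This is a polynomial in $i$, so $G$ is rational with its only finite pole at $1$. The relations
$$
x^{m+1}G_0=0,\qquad (i+1-x)^{m+1}G_{i+1}=(i+j+1-x)^{m+1}G_i
$$
say that $f=z^{-x}G(z)$ satisfies
$$
D^{m+1}f=z(D+j+1)^{m+1}f,\qquad D=z\frac{d}{dz}.
$$
This equation has order $m+1$ and is regular outside $0,1,\infty$.

The coefficients of $1,x,\dots,x^m$ in $f$ are solutions. They are linearly independent, because $G_0$ is invertible and $f$ is asymptotic to $G_0\sum_i(-x\log z)^i/i!$ as $z\to0$. So they form a basis of solutions, and they cannot all vanish at a regular point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thom}]
We argue by induction on $j$. The class $g_0=\epsilon$ lies in $A_0(\F_-)$. Assume that $g_j\in A_j(\F_-)$.

\smallskip\noindent{\em The obstruction.}
By \eqref{acyclic} and \eqref{lowest}, $o_{j+1}$ is an isomorphism from $A_j^{2mj}(\F_-)$ onto $\ZZ((z))$. Put $q=o_{j+1}(g_j)$, and let $g$ be the element with $o_{j+1}(g)=1$. Then
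$$
g_j=q\,g .
$$

The germ of $j!\,g_j$ at $-\infty$ is the germ of $v_1\cdots v_j\in A$, which is unobstructed. So the germ of $q$ is zero, that is, $q$ is a Laurent polynomial. The germ of $g$ is unobstructed too. By \eqref{acyclic} and \eqref{lowest} with $M=\G$, it is the germ of a class $w\in A^{2mj}$, and $A^{2mj}$ injects in $A_0(\G)$. Therefore $w_j=q\,w$. Restricting to $\Phi$ and using Lemma \ref{generator}, we find $q(1)=\pm1$.

As $z$ is unipotent on $A^{2mj}$, some $(z-1)^Ng$ has finite support. So $g$ is a rational function of $z$ without poles in $\CC\setminus\{0,1\}$. By Lemma \ref{ode}, $q$ has no zeros in this set. Hence $q=\pm z^i$ for some $i$. This proves the second assertion of (1), and defines $C=C_{j+1}$.

\smallskip\noindent{\em The class $y|_C$.}
The sequences $z\epsilon$ and $\epsilon$ differ only on $X_0$, where $v_0$ vanishes. With \eqref{vl} this gives
\begin{equation}\label{shift}
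z(v_{j+1}g_j)=v_0\,g_j .
\end{equation}
Apply $o_{j+1}$. The right side is then supported on $C$, and the left side on a different component. So both vanish, and $v_0|_C=v_{j+1}|_C=0$. By \eqref{vl} and \eqref{Vj},
\begin{equation}\label{rel}
(j+1)\,h(y|_C,\,y|_C-\omega)=0 .
\end{equation}

For $j=0$ we have $H^*_\TT(C)=H^*(Q)$, and we define $a=y|_{C_1}$. This is a lift of $x$ with $h(a,b)=0$ and $a^{m+1}=(uv_0)|_{C_1}=0$. So $\ZZ[a,b]/(a^{m+1},h)$ maps onto $H^*(Q)$. Both groups are free of rank $m(m+1)$, which proves (3).

We also note:
\begin{equation}\label{unique}
\text{if $c\in\QQ$ and $h(a+c\omega,\,b+c\omega)=0$ in $H^*(Q;\QQ)$, then $c=0$.}
\end{equation}
Indeed, as polynomials in $a$ and $\omega$, the relations $h(a+c\omega,b+c\omega)$ and $h(a,b)$ have the same term in $a^m$. By Lemma \ref{gysin} they coincide. But their coefficients of $a^{m-1}\omega$ differ by $m(m+1)c$.

For general $j$, the group $H^2_\TT(C)$ is free on $a$ and $u$, and $y|_C=a+c'u$ with $c'\in\ZZ$. Rationally $H^*_\TT(C)$ is $H^*(Q)$, with $u=\omega/(j+1)$. So \eqref{rel} and \eqref{unique} give $c'=0$, which proves (2).

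\smallskip\noindent{\em The next class.}
Since $(j+1)g_{j+1}=v_{j+1}g_j$, the identities \eqref{shift} and \eqref{vl} give
$$
(z-1)\,g_{j+1}=h\big(y,\,y-(j+1)u\big)\,g_j .
$$
The right side lies in $A_j(\F_-)$, and its obstruction is $\pm h(a,b)=0$. So it lies in $A_{j+1}(\F_-)$. As $z-1$ is a unit of $\ZZ((z))$, we conclude that $g_{j+1}\in A_{j+1}(\F_-)$.
\end{proof}

\section{The congruences}

Let $K>1$ be a power of $3$. In this section and the next, $\prod'$ and $\sum'$ run over the integers $0<l<K$ prime to $3$.

Let $E_1$ and $E_2$ be the line bundles on $Q$ with first Chern classes $a$ and $-b$. Their tensor product is $\cL^{-1}$. We introduce the virtual bundles
$$
W_F=(m+1)(E_1+E_2)-\CC-\cL^{-1},\qquad \eta=W-W_F ,
$$
of ranks $2m$ and $0$. Theorem \ref{thom} (3) identifies $H^*(Q)$ with $H^*(F)$, the classes $a$ and $-b$ being the two hyperplane classes. By the adjunction formula, the Chern classes of $W_F$ then become those of $F$. We write $c_t(\eta)=\sum c_i(\eta)t^i$.

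\begin{proposition}\label{congruence}
In $H^*(Q;\ZZ_{(3)})$ one has
$$
{\prod}'\,c_{-1/l}(\eta)\equiv1\pmod{\omega-K}.
$$
\end{proposition}

\begin{proof}
Put $K'=K/3$. The tripling map
$$
\psi:\tL\to\tL,\qquad \psi(c,\tau)=(c(3\,\cdot\,),\,3\tau),
$$
is equivariant if $t\in\TT$ acts on the source by translation by $3t$. We denote by $H_{(3)}$ the equivariant cohomology for this action. The natural map $\rho:H_\TT\to H_{(3)}$ satisfies $\rho(u)=3u$, and $\psi^*y=\rho(y)$. We write $y$ for the latter class also.

The map $\psi$ sends $X_l$ to $X_{3l}$, and identifies $V_j$ with $V_{3j}$. In particular $H_{(3)}^*(V_j)=H^*_\TT(V_{3j})$ is even. So the sequences \eqref{obstruction} hold for $H_{(3)}$ as well. With suitable choices of levels, $\psi$ induces a map of pairs
$$
(\Lambda_{K'},\Lambda_{K'-1})\to(\Lambda_K,\Lambda_{K-1}).
$$
On the negative bundles it is the inclusion of the $\ZZ/3$-fixed part of $N_K$. So it pulls back the Thom class of $N_K$ to $e$ times the Thom class of $N_{K'}$, where $e\in H^*_\TT(V_K)$ is the Euler class of the complement of the fixed part.

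By Proposition \ref{floquet}, the complexification of this complement is the sum of the $W\otimes\chi^l$ with $l$ prime to $3$. Hence
\begin{equation}\label{euler1}
e^2=\pm{\prod}'\,c_{2m}(W\otimes\chi^l).
\end{equation}

Next we compute $e$ from Theorem \ref{thom}. On the constant loops we have $\psi^*\epsilon=\epsilon$, and therefore
$$
\Big({\prod}'\,lu\Big)\,\psi^*g_{K-1}=\Big({\prod}'\,(y-lu)^{m+1}\Big)\,\rho(g_{K'-1}).
$$
Both sides extend uniquely over the preimage of $\Lambda_{K'-1}$ in $\tL$. We compare their obstructions on the component $C_{K'}$, where $y=a$. The restrictions of $y$ to different components of $\widetilde V_K$ are different, so $\psi(C_{K'})=C_K$. The obstruction of $\psi^*g_{K-1}$ is then $\pm e$, and that of $\rho(g_{K'-1})$ is $\pm1$. Thus
\begin{equation}\label{euler2}
e\,{\prod}'\,lu=\pm{\prod}'\,(a-lu)^{m+1}\qquad\text{in }H^*(Q)[u]/(\omega-Ku).
\end{equation}

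Now put $u=1$ and pass to the ring $H^*(Q;\ZZ_{(3)})/(\omega-K)$, in which the integers $l$ are units. The identities \eqref{euler1} and \eqref{euler2} become
$$
{\prod}'\,l^{2m}c_{-1/l}(W)=\pm{\prod}'\,\frac{(a-l)^{2m+2}}{l^2}.
$$
On the other hand, by the definition of $W_F$,
$$
{\prod}'\,l^{2m}c_{-1/l}(W_F)={\prod}'\,\frac{(l-a)^{m+1}(l+b)^{m+1}}{l\,(l-\omega)} .
$$
The substitution $l\mapsto K-l$ changes $l+b$ into $a-l$, and $l-\omega$ into $-l$. So the two right sides agree up to sign, and $\prod' c_{-1/l}(\eta)=\pm1$. Reducing modulo the classes of positive degree, we get an equality in $\ZZ/K$, which shows that the sign is $+$.
\end{proof}

\section{The Chern classes of the manifold of geodesics}

We use the following elementary estimate.

\begin{lemma}\label{sums}
Let $S_r(K)=\sum' l^{-r}\in\ZZ_{(3)}$. Modulo $K$, this sum is $0$ for $r$ odd and $2K/3$ for $r$ even.
\end{lemma}

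\begin{proof}
For odd $r$, pair $l$ with $K-l$. For even $r$, the image of the homomorphism $l\mapsto l^{-r}$ of $(\ZZ/K)^*$ is a subgroup $U=1+3^i\ZZ/K$ with $i\geq1$ and $3^i|U|=K$. The sum of its elements is $|U|+K(|U|-1)/2$, which is congruent to $|U|$. Each of them is taken $2K/(3|U|)$ times.
\end{proof}

\begin{theorem}\label{chern}
There is a ring isomorphism $H^*(Q)\cong H^*(F)$ which takes $[\sigma]/2\pi$ to $c_1(\cO(1,1))$ and the Chern classes of $(Q,\sigma)$ to those of $F$.
\end{theorem}

\begin{proof}
We first show that $\ch(\eta)=0$. Suppose not. Put $p_r=r!\,\ch_r(\eta)$, and let $s\geq1$ be the least index with $p_s\neq0$.

From the definition, $W_F\otimes\cL=\overline{W}_F$. By Proposition \ref{floquet} (2), $\eta\otimes\cL=\overline\eta$. In the lowest degree this reads $p_s=(-1)^sp_s$. So $s$ is even.

Since $\log c_{-1/l}(\eta)=-\sum_rp_r/(r\,l^r)$ and $2s\geq s+2$, we have
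$$
{\prod}'\,c_{-1/l}(\eta)=1-\frac{S_s(K)}{s}\,p_s-\frac{S_{s+1}(K)}{s+1}\,p_{s+1}+\cdots,
$$
where the omitted terms have cohomological degree at least $2s+4$. By Proposition \ref{congruence}, the right side equals $1+(\omega-K)\sum_r\xi_r$, with $\xi_r\in H^{2r}(Q;\ZZ_{(3)})$ depending on $K$. The cohomology of $Q$ has no torsion. Comparing degrees, we find $\xi_r=0$ for $r<s$, and
$$
K\xi_s=\frac{S_s(K)}{s}\,p_s,\qquad \omega\,\xi_s-K\xi_{s+1}=-\frac{S_{s+1}(K)}{s+1}\,p_{s+1}.
$$
Eliminating $\xi_s$ gives
$$
\frac{S_s(K)}{sK}\;\omega\,p_s=K\xi_{s+1}-\frac{S_{s+1}(K)}{s+1}\,p_{s+1}.
$$
Let $K\to\infty$ through the powers of $3$. By Lemma \ref{sums}, the right side tends to zero $3$-adically, while $S_s(K)/K$ always has valuation $-1$. Hence
\begin{equation}\label{kill}
\omega\,p_s=0 .
\end{equation}

To remove the factor $\omega$ we use the reversal. The class $\varrho^*a+\omega$ is a lift of $x$, and
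$$
h(\varrho^*a+\omega,\,\varrho^*a)=\varrho^*h(b,a)=0 .
$$
By \eqref{unique}, this class equals $a$. So $\varrho^*$ exchanges $a$ and $b$, and $\varrho^*W_F=\overline W_F$. Together with Proposition \ref{floquet} (2), this gives $\varrho^*\eta=\overline\eta$. Thus $\varrho^*p_s=p_s$.

As $\varrho$ reverses the orientation, $\int_Qp_s\,(a+b)^i=0$ for all $i$. The classes $a+b$ and $\omega$ generate $H^*(Q;\QQ)$. With \eqref{kill} and Poincar\'e duality we obtain $p_s=0$, a contradiction.

So $\ch(\eta)=0$. As there is no torsion, $c(T)=c(W)=c(W_F)$. Under the identification $H^*(Q)=H^*(F)$ of Section 5, this says that $c(T)=c(F)$, and $\omega$ becomes $c_1(\cO(1,1))$.

It remains to fix the signs. The Euler characteristics of $Q$ and $F$ are positive, so the equality of the top Chern classes shows that $\omega^{2m-1}$ is positive for the orientation of $T$. Hence $T$ is compatible with that one of the forms $\pm\sigma$ whose class is $2\pi\omega$. If this form is $\sigma$, we are done. Otherwise we compose the identification with $\varrho^*$, since $\varrho^*\sigma=-\sigma$.
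\end{proof}

\section{Formula for the multiplicities}

We recall the description of the spectrum of a Zoll manifold. Let $Y$ be a simply connected Riemannian manifold of dimension $n\geq3$, all of whose geodesics have least period $2\pi$. Let $(Q_Y,\sigma_Y)$ be its manifold of oriented geodesics. Let $\beta$ be the number of points conjugate to $c(0)$ along a geodesic $c|_{(0,2\pi]}$, counted with multiplicity.

\begin{enumerate}
\item[(a)] There is a constant $B$ such that every eigenvalue of the Laplacian lies within $B$ of one of the numbers $(k+\beta/4)^2$, $k\in\ZZ$ (\cite{DG}, \cite{W3}). For $k$ large these intervals are disjoint. We let $d_k$ be the number of eigenvalues in the $k$-th one, with multiplicity.
\item[(b)] For $k$ large, $d_k$ is a polynomial of degree $n-1$ in $k+\beta/4$, without term of degree $n-2$ (\cite{CdV}).
\item[(c)] For some constant $\kappa$ and all large $k$,
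$$
d_k=\int_{Q_Y}e^{(k+\kappa)[\sigma_Y]/2\pi}\,\hat A(Q_Y)
$$
(\cite{BG}, Section 14). By (b), $\kappa=\beta/4$.
\end{enumerate}

\begin{theorem}\label{main}
Let $X$ be a closed Riemannian manifold homotopy equivalent to $\CP^m$, $m\geq2$, all of whose geodesics are closed with least period $2\pi$. Give $\CP^m$ the Fubini--Study metric of the same period.
\begin{enumerate}
\item For all large $k$, the cluster of eigenvalues of $X$ around $(k+\frac m2)^2$ has
$$
d_k=\frac{2k+m}{m}\binom{k+m-1}{k}^2
$$
elements. This is the multiplicity of the eigenvalue $k(k+m)$ of $\CP^m$.
\item There is an integer $\nu$ such that $\lambda_j(X)-\lambda_{j-\nu}(\CP^m)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
All normal Jacobi fields are periodic. So every periodic normal field along a prime geodesic is the sum of a field vanishing at $t=0$ and an element of the kernel of the index form. The index with fixed ends is therefore the index of $V_1$, which is $1$ by Proposition \ref{floquet}. The point $c(2\pi)$ is conjugate to $c(0)$ with multiplicity $2m-1$. Hence $\beta=2m$.

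By (c) and Theorem \ref{chern}, and since $c_1(F)=m\,c_1(\cO(1,1))$, we have for large $k$
$$
d_k=\int_Fe^{(k+\frac m2)c_1(\cO(1,1))}\hat A(F)=\int_F\ch(\cO(k,k))\,\mathrm{Td}(F).
$$
By the Riemann--Roch theorem and the exact sequence of the hypersurface $F$, this is
$$
\binom{k+m}{m}^2-\binom{k+m-1}{m}^2=\frac{2k+m}{m}\binom{k+m-1}{k}^2 .
$$
The eigenvalues of $\CP^m$ are $k(k+m)=(k+\frac m2)^2-\frac{m^2}4$, $k\geq0$, with exactly these multiplicities. This proves (1).

By (1), the number of eigenvalues of $X$ up to the end of the $k$-th cluster differs from the corresponding number for $\CP^m$ by an integer $\nu$ which does not depend on $k$, for $k$ large. So, for $j$ large, $\lambda_j(X)$ and $\lambda_{j-\nu}(\CP^m)$ belong to clusters with the same index $k$. By (a) they differ by at most $B+m^2/4$.
\end{proof}

\begin{thebibliography}{LNT}

\bibitem[A]{A} M. Audin, Lagrangian skeletons, periodic geodesic flows and symplectic cuttings, Manuscripta Math. 124 (2007), 533--550.

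\bibitem[BPS]{BPS} S. Bai, D. Pomerleano and P. Seidel, $P$-adic Gamma classes and overconvergent Frobenius structures for quantum connections, preprint, 2025.

\bibitem[Be]{Be} A. Besse, {\em Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[BO]{BO} M. B\"okstedt and I. Ottosen, String cohomology groups of complex projective spaces, arXiv:math/0605754.

\bibitem[Bo]{Bo} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory, Comm. Pure Appl. Math. 9 (1956), 171--206.

\bibitem[BG]{BG} L. Boutet de Monvel and V. Guillemin, {\em The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton, 1981.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques, Comment. Math. Helv. 54 (1979), 508--522.

\bibitem[DG]{DG} J. Duistermaat and V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, Invent. Math. 29 (1975), 39--79.

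\bibitem[E]{E} C. Epstein, Subelliptic $\mathrm{Spin}_\CC$ Dirac operators, III. The Atiyah--Weinstein conjecture, Ann. of Math. 168 (2008), 299--365.

\bibitem[EM]{EM} C. Epstein and R. Melrose, Contact degree and the index of Fourier integral operators, Math. Res. Lett. 5 (1998), 363--381.

\bibitem[G]{G} A. Givental, Homological geometry I. Projective hypersurfaces, Selecta Math. 1 (1995), 325--345.

\bibitem[K]{K} W. Klingenberg, {\em Lectures on closed geodesics}, Springer, 1978.

\bibitem[LNT]{LNT} E. Leichtnam, R. Nest and B. Tsygan, Local formula for the index of a Fourier integral operator, J. Differential Geom. 59 (2001), 269--300.

\bibitem[LS]{LS} C. Li and K. Song, Zoll manifolds of type $\CP^n$ with entire Grauert tubes, arXiv:2501.15682.

\bibitem[RW]{RW} M. Radeschi and B. Wilking, On the Berger conjecture for manifolds all of whose geodesics are closed, Invent. Math. 210 (2017), 911--962.

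\bibitem[R]{R} A. Reznikov, The weak Blaschke conjecture for $\CP^n$, Proc. Amer. Math. Soc. 117 (1993), 447--450.

\bibitem[W1]{W1} A. Weinstein, On the volume of manifolds all of whose geodesics are closed, J. Differential Geom. 9 (1974), 513--517.

\bibitem[W2]{W2} A. Weinstein, Fourier integral operators, quantization, and the spectra of Riemannian manifolds, in {\em G\'eom\'etrie symplectique et physique math\'ematique}, Colloq. Internat. CNRS 237, 289--298.

\bibitem[W3]{W3} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, Duke Math. J. 44 (1977), 883--892.

\bibitem[Y]{Y} C. T. Yang, Any Blaschke manifold of the homotopy type of $\CP^n$ has the right volume, Pacific J. Math. 151 (1991), 379--394.

\bibitem[Z]{Z} Z. Zhou, Symplectic $\CP^n$ recognition and filling rigidity via Rabinowitz Floer homology, arXiv:2611.23833.

\end{thebibliography}

\end{document}
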